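\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Entropies of sums of independent unimodal random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Shannon and R\'enyi entropies of a sum of independent unimodal random variables up to an additive constant which depends neither on the number of summands nor on their distributions. As a consequence, for every unimodal law, the entropy of weighted sums is Schur-concave in the squared weights up to a universal constant. For summands with monotone densities, we also find the maximum of the density and the concentration function up to universal factors. The case of gamma summands answers a question of Chasapis, Singh and Tkocz.
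\end{abstract}

\maketitle

\begin{footnotesize}
\noindent {\em 2020 Mathematics Subject Classification.} Primary 60E15; Secondary 60G50, 94A17.

\noindent {\em Key words. Entropy, unimodality, concentration function, gamma distribution, Schur-concavity}
\end{footnotesize}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent random variables with densities. How large is the entropy of their sum, and how large can its density be? Entropy power inequalities and rearrangements give bounds in one direction (see \cite{BCh2, MMX, WM}). For log-concave summands there are matching bounds in the other, because the variance then determines both quantities up to constants, \cite{BCh, BM}. Without log-concavity the variance no longer suffices, and two natural problems have been settled only for special distributions.

The first problem, posed by Eskenazis, Nayar and Tkocz in \cite{ENT}, is to find the unit vectors $a$ which maximise the entropy of $\sum a_jX_j$ for i.i.d.\ summands. For Gaussian mixtures, they showed that this entropy is Schur-concave in $(a_j^2)$, so equal weights are optimal. The same is true of equal weights for uniform summands, by recent work of Pang \cite{Pang} and Ky \cite{Ky}, and among nonnegative weights for $\Gamma(\gamma)$ summands with $n\gamma\geq1$, by \cite{BNZ} (see also \cite{CST}). It is false in general, \cite{BNT}, and Luo \cite{Luo} has found counterexamples which are symmetric and log-concave.

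The second problem is to find two-sided bounds on the maximum of the density of $\sum a_jX_j$. Bobkov, Naumov and Ulyanov \cite{BNU} did this for nonnegative Gaussian quadratic forms, that is for $\Gamma(1/2)$ summands. Chasapis, Singh and Tkocz \cite{CST} treated $\Gamma(\gamma)$ with $\gamma\geq1/2$ and left the range $\gamma<1/2$ as an open question.

Our main result applies to arbitrary unimodal summands, which need not be symmetric or identically distributed. It says that multiplying each summand by an independent standard Gaussian changes the entropy of the sum by at most a universal constant. Every such sum thus behaves like a Gaussian mixture, and the Schur-concavity from \cite{ENT} holds for all unimodal laws up to a bounded error. We then solve the second problem for all summands with nonincreasing densities on $(0,\infty)$, and for gamma summands with all shapes and all real weights.

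The results are stated in Section 2 and proved in Section 3.

\section{Results}

For a random variable $Y$ with density $f$ and $0<\alpha<\infty$, $\alpha \neq 1$, we write
\[
h_\alpha(Y)=\frac{1}{1-\alpha}\log\int f^\alpha,\qquad h_1(Y)=-\int f\log f,\qquad M(Y)=\|f\|_\infty .
\]
The concentration function of $Y$ is $Q(Y,\lambda)=\sup_x\pp(x\leq Y\leq x+\lambda)$. The letter $C$ denotes positive universal constants, which may vary, and $A\asymp B$ means $A/C\leq B\leq CA$. Infinite values are allowed.

Throughout, $X_1,\dots,X_n$ are independent and have densities. We put
\[
S=\sum_{j=1}^nX_j,\qquad \|X\|=\Big(\sum_{j=1}^nX_j^2\Big)^{1/2},\qquad \phi(t)=\E e^{itS}.
\]
We call $X_j$ \emph{unimodal} if its density is nondecreasing on $(-\infty,0)$ and nonincreasing on $(0,\infty)$. Placing the mode at the origin is only a normalisation, since $h_\alpha$, $M$ and $Q$ are translation invariant. We call $X_j$ \emph{monotone} if it is unimodal and positive. In statements about $h_1$ we assume that the $X_j$ have a finite moment of some positive order, so that the entropies exist in $[-\infty,\infty)$. Finally, $G,G_1,G_2,\dots$ are i.i.d.\ standard Gaussians, independent of everything else.

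\subsection{Entropies and Schur-concavity}

The sum $\sum G_jX_j$ has the law of $G\|X\|$. The following theorem therefore describes entropies through the square function, as the Marcinkiewicz--Zygmund inequality does for moments.

\begin{theorem}\label{thm:main}
Let $X_1,\dots,X_n$ be unimodal and $0<\alpha<\infty$. Then
\[
h_\alpha\big(G\|X\|\big)-C-|\log\alpha|\;\leq\; h_\alpha\Big(\sum_{j=1}^nX_j\Big)\;\leq\; h_\alpha\big(G\|X\|\big)+C+|\log\alpha|.
\]
The upper bound holds without the assumption of unimodality.
\end{theorem}

The lower bound is a rearrangement argument in the spirit of \cite{MMX, WM}. The main point is the upper bound. The proof also gives a formula for $h_\alpha(S)$ in terms of truncated moments of the individual summands (Remark \ref{rem:formula}). The logarithmic growth of the error is necessary. Indeed, for $U$ uniform on $[0,1]$ we have $h_\alpha(U)=0$, whereas $GU$ has Gaussian tails and a logarithmic singularity at $0$, so $|h_\alpha(GU)|$ is of order $|\log\alpha|$ as $\alpha\to0$ and as $\alpha\to\infty$.

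We write $\prec$ for majorisation.

\begin{corollary}\label{cor:schur}
Let $X_1,\dots,X_n$ be i.i.d.\ and unimodal, and let $1\leq\alpha<\infty$. If $a,b\in\R^n$ satisfy $(a_j^2)\prec(b_j^2)$, then
\[
h_\alpha\Big(\sum_{j=1}^n b_jX_j\Big)\leq h_\alpha\Big(\sum_{j=1}^n a_jX_j\Big)+C+2\log\alpha,
\]
provided that both entropies are finite. In particular, for every unimodal law, equal weights maximise the Shannon entropy over the unit sphere up to a universal additive constant.
\end{corollary}

By \cite{Luo}, the constant cannot be dropped. The corollary also fails once a second mode is allowed. To see this, let $X_j=\varepsilon_j+\delta U_j$ with independent random signs $\varepsilon_j$ and uniforms $U_j$. For a fixed unit vector $a$ and small $\delta$, the entropy of $\sum a_jX_j$ equals $\log\delta+O(1)$ plus the discrete entropy of $\sum a_j\varepsilon_j$. The latter is $n\log2$ for generic $a$ and at most $\log(n+1)$ for equal weights.

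\subsection{Maximum density and concentration functions}

For a unimodal law, the most probable set of a given Lebesgue measure is an interval. As Chung observed, unimodality is not preserved by convolution (see \cite[Chapter 1]{DJ}). Nevertheless, this extremal property survives any number of convolutions, up to a fixed factor.

\begin{theorem}\label{thm:sets}
If $X_1,\dots,X_n$ are unimodal, then for every Borel set $A\subset\R$ of finite measure $|A|$,
\[
\pp(S\in A)\leq 12\,Q(S,|A|).
\]
\end{theorem}

Esseen's inequalities \cite{Ess} place $Q(S,\lambda)$ between constant multiples of $\lambda\int_0^{1/\lambda}|\phi|^2$ and $\lambda\int_0^{1/\lambda}|\phi|$. For monotone summands we find its exact order.

\begin{theorem}\label{thm:M}
If $X_1,\dots,X_n$ are monotone, then
\begin{equation}\label{eq:M}
M(S)\asymp\sup_{t>0}\,t|\phi(t)|\asymp\sup_{s>0}\frac{\pp(\|X\|\leq s)}{s},
\end{equation}
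and for every $\lambda>0$,
\begin{equation}\label{eq:Q}
Q(S,\lambda)\asymp\sup_{t>0}\,\min\{1,\lambda t\}|\phi(t)|\asymp\sup_{s\geq\lambda}\frac{\lambda}{s}\,\pp(\|X\|\leq s).
\end{equation}
The lower bounds on $M(S)$ and $Q(S,\lambda)$ hold for all unimodal summands.
\end{theorem}

In particular, such a sum has a bounded density if and only if $\phi(t)=O(1/t)$. For L\'evy processes, related estimates of the maximal density are known under scaling conditions on the characteristic exponent, see \cite{GS}. Theorem \ref{thm:M} yields a counterpart of Corollary \ref{cor:schur} for $\alpha=\infty$.

\begin{corollary}\label{cor:schurM}
Let $X_1,\dots,X_n$ be i.i.d.\ and monotone. If nonzero vectors $a\in\R_+^n$ and $b\in\R^n$ satisfy $(a_j^2)\prec(b_j^2)$, then $Q(\sum a_jX_j,\lambda)\leq C\,Q(\sum b_jX_j,\lambda)$ for all $\lambda>0$. The same inequality holds for $M$.
\end{corollary}

Next we answer the question from \cite[Remark 7]{CST}. The constants do not depend even on $\gamma$.

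\begin{corollary}\label{cor:gamma}
Let $\gamma>0$ and let $Y_1,\dots,Y_n$ be i.i.d.\ $\Gamma(\gamma)$ random variables. Let $a_1\geq\dots\geq a_n>0$ and put $a_j=0$ for $j>n$. Define the integer $k\geq0$ by $k\gamma<1\leq(k+1)\gamma$ and set
\[
\tau=\big((k+1)\gamma-1\big)a_{k+1}^2+\gamma\sum_{j>k+1}a_j^2 .
\]
Then
\[
M\Big(\sum_{j=1}^na_jY_j\Big)\asymp(a_{k+1}^2+\tau)^{\frac{k\gamma-1}{2}}\prod_{j=1}^k(a_j^2+\tau)^{-\gamma/2}.
\]
\end{corollary}

Up to factors depending on $\gamma$, the right-hand side is $(s_1\cdots s_k)^{-\gamma/2}s_{k+1}^{(k\gamma-1)/2}$, where $s_j=\sum_{i\geq j}a_i^2$. The upper bound of \cite[Theorem 16]{CST} is the same expression with $a_1^2,\dots,a_k^2$ in place of $s_1,\dots,s_k$. The cases $k\leq1$ give the orders found in \cite{BNU} and \cite[Theorem 6]{CST}.

Formula \eqref{eq:M} fails when the summands have different signs: the difference of two independent $\Gamma(1/2)$ variables has an unbounded density, although $t|\phi(t)|\leq1$. For gamma summands, and so for indefinite Gaussian quadratic forms, we identify the missing term.

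\begin{theorem}\label{thm:signs}
Let $S=\sum a_jY_j$, where the $Y_j\sim\Gamma(\gamma_j)$ are independent and the $a_j$ are nonzero reals. Put $\nu_\pm(t)=\sum_{j:\,\pm a_j>0}\gamma_j\frac{a_j^2t^2}{1+a_j^2t^2}$. Then
\[
M(S)\asymp\sup_{t>0}\,t|\phi(t)|+\int_0^\infty|\phi(t)|\min\{\nu_+(t),\nu_-(t)\}\,\dd t .
\]
\end{theorem}

We do not have such a formula for $M(S)$ for general unimodal summands, and we have not tried to optimise any of the constants.

\section{Proofs}

We shall use three classical facts. By Khinchin's theorem (see \cite[Chapter 1]{DJ}), unimodal summands can be realised as $X_j=R_jU_j$, where the $U_j$ are uniform on $[0,1]$, $R_j\neq0$, and all these variables are independent. Writing $R=(R_1,\dots,R_n)$, we have $\|X\|\leq\|R\|$. For nonzero $r\in\R^n$, the density of $\sum r_jU_j$ is log-concave and symmetric about its mean, and Ball's cube slicing theorem \cite{Ball} gives
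\begin{equation}\label{eq:ball}
M\Big(\sum r_jU_j\Big)\leq\frac{\sqrt2}{\|r\|}.
\end{equation}
Finally, $M(Y)\geq(12\Var Y)^{-1/2}$ for every $Y$, see \cite{Mo}.

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:schur}}

We shall exhibit $S$ and $G\|X\|$ as mixtures of distributions which live on the scales $e^k$, with the same mixing weights. The first lemma shows that the entropy of such a mixture hardly depends on where its components are centred. For an integer-valued random variable $J$ with $p_k=\pp(J=k)$ and for $\alpha\neq1$, let
\[
H_\alpha(J)=\frac1{1-\alpha}\log\sum_kp_k^\alpha e^{(1-\alpha)k}.
\]

\begin{lemma}\label{lm:mix}
Let $Y$ have a density, let $A\geq1$ and $\alpha\in(0,\infty)\setminus\{1\}$.

\emph{(i)} If for every $k$ with $p_k>0$ there is $c_k$ such that $\E\big(e^{|Y-c_k|/(Ae^k)}\,\big|\,J=k\big)\leq A$, then
\[
h_\alpha(Y)\leq H_\alpha(J)+2\log A+C+\log_+(1/\alpha).
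\]

\emph{(ii)} If for every such $k$ the density of $Y$ given $J=k$ is at most $Ae^{-k}$, then
\[
h_\alpha(Y)\geq H_\alpha(J)-\log A-C-\log_+\alpha .
\]
\end{lemma}

\begin{proof}
Write the density of $Y$ as $f=\sum p_kf_k$, where $f_k$ is the conditional density.

(i) Let $\beta=\min\{\alpha,1/2\}$. If a density $g$ satisfies $\int g(x)e^{|x|}\dd x\leq A$, then H\"older's inequality gives $\int g^\beta\leq A^\beta(2(1-\beta)/\beta)^{1-\beta}$. Hence $h_\alpha(g)\leq h_\beta(g)\leq\log(2A/\beta)$. After rescaling, we get $h_\alpha(f_k)\leq k+\log(2A^2/\beta)$. It remains to use that $f^\alpha\leq\sum p_k^\alpha f_k^\alpha$ for $\alpha<1$, with the opposite inequality for $\alpha>1$.

(ii) By scaling, we can assume that $A=1$. Let $g=\sum p_ke^{-k}\1_{(0,e^k)}$. For $s>0$, let $\lambda$ be the measure of $\{f>s\}$. Then
\[
\int(f-s)_+\leq\sum_kp_k\min\{1,\lambda e^{-k}\}-s\lambda=\int_0^\lambda(g-s)\leq\int(g-s)_+ .
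\]
Equivalently, $\int\min\{f,s\}\geq\int\min\{g,s\}$. Integrating against $s^{\alpha-2}\dd s$ the first inequality when $\alpha>1$, and the second when $\alpha<1$, we obtain $h_\alpha(f)\geq h_\alpha(g)$.

On $[e^{k-1},e^k)$, the function $g$ equals $\sum_{j\geq k}p_je^{-j}$. Thus, with $b_j=p_je^{j/\alpha-j}$,
\[
\int g^\alpha=(1-e^{-1})\sum_k\Big(\sum_{l\geq0}e^{-l/\alpha}b_{k+l}\Big)^\alpha .
\]
Minkowski's inequality (reversed for $\alpha<1$) yields $h_\alpha(g)\geq H_\alpha(J)+\delta(\alpha)$, where
\[
\delta(\alpha)=\frac1{1-\alpha}\log\frac{1-e^{-1}}{(1-e^{-1/\alpha})^\alpha}.
\]
This function extends continuously to $[0,\infty)$ and equals $-\log\alpha+o(1)$ as $\alpha\to\infty$. So $\delta(\alpha)\geq-C-\log_+\alpha$.
\end{proof}

To find the right $J$, we condition on the largest summand, a device which goes back at least to Darling \cite{Dar}. Let $F_j(r)=\pp(|X_j|\leq r)$. Then $F=\prod F_j$ is the continuous distribution function of $\rho=\max_j|X_j|$. When $F(r)>0$, put
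\begin{gather*}
m_j(r)=\E\big(X_j\,\big|\,|X_j|\leq r\big),\qquad v_j(r)=\E\big(X_j^2\,\big|\,|X_j|\leq r\big),\\
m(r)=\sum_jm_j(r),\qquad w(r)=\Big(r^2+\sum_jv_j(r)\Big)^{1/2}.
\end{gather*}
The function $w$ is continuous, strictly increasing and unbounded on the half-line $\{F>0\}$, which contains $\rho$ almost surely.

\begin{lemma}\label{lm:scale}
Let $X_1,\dots,X_n$ be arbitrary independent random variables with densities, and let $J=\lceil\log w(\rho)\rceil$. With $A=8$, the sum $S$ satisfies the assumption of Lemma \ref{lm:mix}(i), and $G\|X\|$ satisfies that of Lemma \ref{lm:mix}(ii).
\end{lemma}

\begin{proof}
Let $\iota$ be the almost surely unique index with $|X_\iota|=\rho$, and let $\E'$, $\pp'$ refer to conditioning on $(\iota,X_\iota)$. Under $\pp'$, the variables $X_j$, $j\neq\iota$, are independent, and each has its original law conditioned on $[-\rho,\rho]$. Fix $k$ with $p_k>0$ and define $r_k$ by $w(r_k)=e^k$. We work on the event $\{J=k\}$, where $\rho\leq r_k\leq e^k$ and $e^{k-1}<w(\rho)\leq e^k$.

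We have $S-m(\rho)=\sum_j(X_j-m_j(\rho))$, and every term is bounded by $2e^k$. Under $\pp'$, the terms with $j\neq\iota$ are independent and centred, with total variance at most $e^{2k}$. Since $e^y\leq1+y+y^2$ for $|y|\leq1/2$, for $\theta=\pm1/(4e^k)$ we get $\E'e^{\theta(S-m(\rho))}\leq e^{1/2+1/16}<2$. Thus
\begin{equation}\label{eq:fluct}
\E'e^{|S-m(\rho)|/(4e^k)}\leq4 .
\end{equation}

Next we control the centre $m(\rho)$. For $r\leq r_k$, the number $m_j(r_k)$ is a convex combination of $m_j(r)$, taken with weight $F_j(r)/F_j(r_k)$, and a point of $[-r_k,r_k]$. Therefore
\[
|m(r_k)-m(r)|\leq2e^k\sum_j\Big(1-\frac{F_j(r)}{F_j(r_k)}\Big)\leq2e^k\log\frac{F(r_k)}{F(r)} .
\]
The variable $F(\rho)$ is uniform on $[0,1]$, and $J=k$ means that $\rho$ lies in an interval with right endpoint $r_k$. Hence, given $J=k$, the ratio $F(\rho)/F(r_k)$ is uniform on an interval $(u,1]$, and
\[
\E\Big(e^{|m(\rho)-m(r_k)|/(4e^k)}\,\Big|\,J=k\Big)\leq\frac1{1-u}\int_u^1\frac{\dd y}{\sqrt y}\leq2 .
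\]
Together with \eqref{eq:fluct}, this proves the first claim with $c_k=m(r_k)$.

For the second claim, let $\sigma^2=\E'\|X\|^2=\rho^2+\sum_{j\neq\iota}v_j(\rho)$. As $v_\iota(\rho)\leq\rho^2$, we have $w(\rho)^2\leq2\sigma^2$. The conditional variance of $\|X\|^2$ is at most $\rho^2\sigma^2$, so Chebyshev's inequality gives $\pp'(\|X\|\leq\sigma/2)\leq2\rho^2/\sigma^2$. Using $\|X\|\geq\rho$ and $\rho\leq\sigma$, we obtain
\[
\E'\frac1{\|X\|}\leq\frac2\sigma+\frac1\rho\cdot\frac{2\rho^2}{\sigma^2}\leq\frac4\sigma\leq4\sqrt2\,e^{1-k}.
\]
The conditional density of $G\|X\|$ is at most $(2\pi)^{-1/2}\E'\|X\|^{-1}\leq8e^{-k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\alpha\neq1$. By Lemmas \ref{lm:mix} and \ref{lm:scale},
\begin{equation}\label{eq:chain}
h_\alpha(S)\leq H_\alpha(J)+C+\log_+(1/\alpha),\qquad H_\alpha(J)\leq h_\alpha(G\|X\|)+C+\log_+\alpha ,
\end{equation}
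which gives the upper bound.

For unimodal summands, take $J'=\lceil\log\|R\|\rceil$. By \eqref{eq:ball}, the density of $S$ given $J'=k$ is at most $4e^{-k}$. Moreover, $|G|\|X\|\leq|G|e^{J'}$ and $\E e^{|G|/2}\leq2$. So Lemma \ref{lm:mix}(ii) applies to $(S,J')$ and Lemma \ref{lm:mix}(i) applies to $(G\|X\|,J')$. This gives the lower bound.

If a density $f$ has a finite moment of order $\varepsilon>0$, then $\int f^\alpha<\infty$ for $1/(1+\varepsilon)<\alpha<1$, by H\"older's inequality. Consequently $h_\alpha(f)\downarrow h_1(f)$ as $\alpha\uparrow1$, and the case $\alpha=1$ follows by taking the limit.
\end{proof}

\begin{remark}\label{rem:formula}
For unimodal summands and $\alpha\neq1$, the lower bound in Theorem \ref{thm:main} and \eqref{eq:chain} show that
\[
h_\alpha(S)=H_\alpha(J)+O(1+|\log\alpha|).
\]
The law of $J$ is explicit: $\pp(J\leq k)=\prod_j\pp(|X_j|\leq r_k)$ when $w(r_k)=e^k$. Letting $\alpha\uparrow1$ gives $h_1(S)=\sum_kp_k(k-\log p_k)+O(1)$.
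\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:schur}]
Theorem 8 of \cite{ENT} states that if $Z_1,\dots,Z_n$ are i.i.d.\ Gaussian mixtures, $\alpha\geq1$ and $(a_j^2)\prec(b_j^2)$, then $h_\alpha(\sum a_jZ_j)\geq h_\alpha(\sum b_jZ_j)$, provided that these entropies are finite. Take $Z_j=G_jX_j$ and apply Theorem \ref{thm:main} to the unimodal variables $a_jX_j$ and to $b_jX_j$, omitting zero terms.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sets}}

We need two lemmas, which will be used again in the proof of Theorem \ref{thm:M}.

\begin{lemma}\label{lm:small}
For arbitrary independent $X_j$ and $\lambda>0$, we have $\pp(\|X\|\leq\lambda)\leq6\,Q(S,\lambda)$.
\end{lemma}

\begin{proof}
The event $\{\rho\leq\lambda\}$ contains $\{\|X\|\leq\lambda\}$, and conditioning on it preserves independence. We can thus assume that $|X_j|\leq\lambda$ for all $j$. Let $y=\E\|X\|^2/\lambda^2$ and let $U$ be an independent uniform variable on $[0,1]$. Then
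\[
Q(S,\lambda)=\lambda M(S+\lambda U)\geq(1+12y)^{-1/2}.
\]
Since $e^{-u}\leq1-u/2$ on $[0,1]$, we also have
\[
\pp(\|X\|\leq\lambda)\leq e\prod_j\E e^{-X_j^2/\lambda^2}\leq e^{1-y/2}.
\]
Finally, $e^{1-y/2}\sqrt{1+12y}\leq e^{13/24}\sqrt{12}<6$.
\end{proof}

\begin{lemma}\label{lm:local}
Let the $X_j$ be unimodal and let $B\subset\{r\in\R^n:\|r\|\geq\lambda\}$ be a Borel set. The measure $\pp(S\in\cdot\,,R\in B)$ has a density which at every point $x$ is at most
\[
\frac3\lambda\,\pp\big(|S-x|\leq\lambda,\ R\in B\big).
\]
\end{lemma}

\begin{proof}
Condition on $R=r$ and translate, so that the density $g$ of $S$ is even and log-concave, with $\lambda g(0)\leq\sqrt2$ by \eqref{eq:ball}. We have to show that $\int_{x-\lambda}^{x+\lambda}g\geq\lambda g(x)/3$ for $x\geq0$. If $x\geq\lambda/2$, this holds because $g\geq g(x)$ on $[x-\lambda/2,x]$.

Let $x<\lambda/2$. The functions $g(y)$ and $g(0)e^{-2g(0)y}$ agree at $0$ and have equal integrals over $(0,\infty)$. By log-concavity, the first lies above the second up to some point and below it afterwards. Hence
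\[
\int_{x-\lambda}^{x+\lambda}g\geq2\int_0^{\lambda/2}g\geq1-e^{-\lambda g(0)}\geq\frac{\lambda g(0)}{1+\lambda g(0)}\geq\frac{\lambda g(x)}3 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sets}]
We can assume that $\lambda=|A|>0$. By Lemma \ref{lm:small},
\[
\pp(\|R\|<\lambda)\leq\pp(\|X\|\leq\lambda)\leq6\,Q(S,\lambda).
\]
By Lemma \ref{lm:local}, $\pp(S\in A,\|R\|\geq\lambda)\leq3\,Q(S,2\lambda)\leq6\,Q(S,\lambda)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:M} and Corollary \ref{cor:schurM}}

\begin{proof}[Proof of the lower bounds]
Here the $X_j$ are only assumed to be unimodal. We have $\cos(v/2)\leq e^{-v^2/8}$ on $[0,\pi]$. Integrating gives $2|\sin(u/2)|\leq\int_0^ue^{-v^2/8}\dd v$ for $0\leq u\leq\pi$. This persists for $u>\pi$, because the right-hand side is increasing and is at least $2$ at $u=\pi$. Taking $u=|tR_j|$, we get $|\E e^{itX_j}|\leq\E e^{-t^2X_j^2/8}$, so
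\begin{equation}\label{eq:psi}
|\phi(t)|\leq\psi(t):=\E e^{-t^2\|X\|^2/8}.
\end{equation}

Let $N$ be the last supremum in \eqref{eq:Q}. Lemma \ref{lm:small} and the inequality $Q(S,s)\leq\lceil s/\lambda\rceil Q(S,\lambda)$ give $N\leq12\,Q(S,\lambda)$. Moreover, $\pp(\|X\|\leq s)\leq N(1+s/\lambda)$ for all $s>0$. Let $\xi$ be independent of the $X_j$, with $\pp(\xi\geq v)=e^{-v^2/8}$ for $v\geq0$, so that $\E\xi=\sqrt{2\pi}$. Then $\psi(t)=\pp(\|X\|\leq\xi/t)\leq N(1+\sqrt{2\pi}/(\lambda t))$. Therefore
\begin{equation}\label{eq:lower}
\sup_{t>0}\,\min\{1,\lambda t\}\psi(t)\leq4N\leq48\,Q(S,\lambda).
\end{equation}
In view of \eqref{eq:psi}, this gives the lower bounds in \eqref{eq:Q}. Dividing by $\lambda$ and letting $\lambda\to0$ gives those in \eqref{eq:M}.
\end{proof}

By \eqref{eq:psi} and \eqref{eq:lower}, it remains to bound $M$ and $Q$ from above by the expressions involving $\phi$. From now on the $X_j$ are monotone. We use exponential tilting, as in the lower tail estimates of Jain and Pruitt \cite{JP}. Let $L(z)=\E e^{-zS}$. For $t>0$, let $\E_t$ be the expectation with respect to $L(t)^{-1}e^{-tS}\dd\pp$. Under this measure the $X_j$ are again independent and monotone. Put
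\[
\mu(t)=\E_tS,\qquad V(t)=\E_t(S-\mu(t))^2,\qquad e^{-D(t)}=L(t)e^{t\mu(t)}.
\]
Then $\mu'=-V$ and $D'(t)=tV(t)$, and $D\geq0$ by Jensen's inequality. Also, $\mu(t)\downarrow0$ as $t\to\infty$, since the support of $S$ starts at $0$.

\begin{lemma}\label{lm:upper}
We have $M(S)\leq C\sup_{t>0}te^{-D(t)}$.
\end{lemma}

\begin{proof}
Denote the supremum by $K_0$. Since $e^{y-y^2/2}\leq1+y$ for $y\geq0$, for every $u>0$ we have
\begin{equation}\label{eq:selfnorm}
\begin{split}
\E e^{u(S-\mu(u))-2u^2\|X\|^2}&=L(u)e^{-u\mu(u)}\prod_j\E_ue^{2uX_j-2u^2X_j^2}\\
&\leq L(u)e^{-u\mu(u)}\prod_j(1+2u\E_uX_j)\leq e^{-D(u)}.
\end{split}
\end{equation}

Fix $x>0$ and choose $t$ such that $x=\mu(t)+1/t$. Write the density of $S$ as $\sum_{k\geq0}f_k$. Here $f_0$ is the contribution of the event $\{\|R\|>1/t\}$, and for $k\geq1$, $f_k$ is that of $\{2^{-k}/t<\|R\|\leq2^{1-k}/t\}$. Lemma \ref{lm:local} and Markov's inequality give
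\[
f_0(x)\leq3t\,\pp(S\leq x+1/t)\leq3te^{tx+1}L(t)=3e^2\,te^{-D(t)}\leq3e^2K_0 .
\]
For $k\geq1$, let $u=2^kt$. By Lemma \ref{lm:local},
\[
f_k(x)\leq3u\,\pp\big(S\geq x-1/u,\ \|X\|\leq2/u\big).
\]
Since $\mu(u)\leq\mu(t)$, on this event $u(S-\mu(u))\geq2^k-1$ and $2u^2\|X\|^2\leq8$. Thus \eqref{eq:selfnorm} yields
\[
f_k(x)\leq3e^{9-2^k}ue^{-D(u)}\leq3e^{9-2^k}K_0,
\]
and we sum over $k$.
\end{proof}

\begin{lemma}\label{lm:lines}
We have $\sup_{t>0}te^{-D(t)}\leq4e^2\sup_{t>0}t|\phi(t)|$.
\end{lemma}

\begin{proof}
Let $K=\sup_{t>0}t|\phi(t)|$. Fix $T>0$ and let $t$ be a maximiser of $ue^{-D(u)}$ over $u\in(0,T]$. It suffices to show that $te^{-D(t)}\leq4e^2K$. The derivative at $t$ is nonnegative, which means that $t^2V(t)\leq1$.

A monotone variable $Y=R_0U$ satisfies $\E Y^2=\frac13\E R_0^2\geq\frac43(\E Y)^2$, that is $\E Y^2\leq4\Var Y$. Applied under the tilted measure, this gives $t^2\E_t\|X\|^2\leq4$. Since $e^{-y}\leq1-y+y^2/2$ for $y\geq0$, we get
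\[
\frac{L(2t)}{L(t)}=\prod_j\E_te^{-tX_j}\leq e^{-t\mu(t)+2}.
\]

Now consider
\[
\Phi(z)=\frac z{z+t}L(z)e^{z\mu(t)},\qquad0\leq\operatorname{Re}z\leq2t .
\]
This function is bounded and continuous on the strip, and holomorphic inside. On the line $\operatorname{Re}z=0$ we have $|\Phi|\leq K/t$. On the line $\operatorname{Re}z=2t$ we have $|\Phi|\leq L(2t)e^{2t\mu(t)}\leq e^{2-D(t)}$. By Hadamard's three lines theorem,
\[
\frac14e^{-2D(t)}=\Phi(t)^2\leq\frac Kt\,e^{2-D(t)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bounds]
Lemmas \ref{lm:upper} and \ref{lm:lines} complete the proof of \eqref{eq:M}. Let $\mathcal E$ be an independent standard exponential variable. It is monotone, so we can apply \eqref{eq:M} to $S+\lambda\mathcal E$ and obtain
\[
Q(S,\lambda)\leq e\lambda M(S+\lambda\mathcal E)\leq C\sup_{t>0}\frac{\lambda t|\phi(t)|}{\sqrt{1+\lambda^2t^2}}\leq C\sup_{t>0}\,\min\{1,\lambda t\}|\phi(t)| .\qedhere
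\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:schurM}]
The function $s\mapsto\E e^{-sX_1^2}$ is log-convex, so $\psi_a(t)=\prod_j\E e^{-t^2a_j^2X_j^2/8}$ is Schur-convex in $(a_j^2)$. By \eqref{eq:Q}, \eqref{eq:psi} and \eqref{eq:lower},
\[
Q\Big(\sum a_jX_j,\lambda\Big)\leq C\sup_{t>0}\,\min\{1,\lambda t\}\psi_b(t)\leq C\,Q\Big(\sum b_jX_j,\lambda\Big).
\]
For $M$, divide by $\lambda$ and let $\lambda\to0$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:gamma}}

Every gamma variable is a sum of independent gamma variables with shapes at most $1$, and these are monotone. So \eqref{eq:M} applies, with $|\phi(t)|=\prod(1+a_j^2t^2)^{-\gamma/2}$.

Let $q(u)=a_j^2$ for $u\in((j-1)\gamma,j\gamma]$. Then $\tau=\int_1^\infty q$, and the claimed order of $M$ is $e^{-I/2}$, where $I=\int_0^1\log(q+\tau)$. With $s=t^{-2}$,
\[
-2\log\big(t|\phi(t)|\big)=\int_0^1\log(q+s)+\int_1^\infty\log(1+q/s)=:\Psi(s).
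\]
We show that $I\leq\inf\Psi\leq I+1$. For the upper bound, note that the second integral is at most $\tau/s$, and take $s=\tau$ (or $s\downarrow0$ if $\tau=0$). For the lower bound, we use that $q$ is nonincreasing: for every $s>0$,
\[
\int_0^1\log\frac{q+\tau}{q+s}\leq\frac\tau{q(1)+s}\leq\int_1^\infty\frac q{q+s}\leq\int_1^\infty\log(1+q/s).
\]
This finishes the proof.\hfill$\square$

\subsection{Proof of Theorem \ref{thm:signs}}

Let $\nu=\nu_++\nu_-$ and $\kappa=\min\{\nu_+,\nu_-\}$, and put
\[
K=\sup_{t>0}t|\phi(t)|,\qquad I=\int_0^\infty|\phi|\kappa .
\]
Since $S$ is a sum of independent unimodal variables, Theorem \ref{thm:M} gives $K\leq CM(S)$. We can thus assume that $K<\infty$, and we need to show that $M(S)\leq C(K+I)$ and $I\leq C(K+M(S))$.

\emph{Case $\sum\gamma_j>2$.} Here $\phi$ is integrable. The function $\nu$ is increasing and $(t|\phi|)'=(1-\nu)|\phi|$. So $t|\phi|$ rises from $0$ to $K$ and then decreases to $0$. Defining $T$ by $\nu(T)=2$, we get
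\begin{equation}\label{eq:tv}
\int_0^\infty|\phi||\nu-1|=2K,\qquad\int_T^\infty|\phi|\max\{1,\kappa\}\leq\int_T^\infty|\phi|(\nu-1)\leq K .
\end{equation}

Let $\theta=\frac\pi2(\nu_+-\nu_-)$ and $\eta(y)=\arctan y-\frac\pi2\frac{y|y|}{1+y^2}$. The argument of $\phi(t)$ is $\theta(t)+\sum\gamma_j\eta(a_jt)$. The odd function $\eta$ satisfies $\int_0^\infty|\eta(y)|\,\dd y/y<\infty$, and $|\eta(y)-y|\leq Cy^2$ for $|y|\leq1$. Hence, with $b=\sum_{j:\,|a_j|T\leq1}\gamma_ja_j$,
\[
\int_0^T\Big|\sum_j\gamma_j\eta(a_jt)-bt\Big|\frac{\dd t}t\leq C\sum_j\gamma_j\min\{1,a_j^2T^2\}\leq2C\nu(T)=4C .
\]
Let $f$ be the density of $S$. By Fourier inversion, \eqref{eq:tv} and the bound $|\phi(t)|\leq K/t$,
\[
\pi f(b+y)=\int_0^T|\phi(t)|\cos(\theta(t)-ty)\,\dd t+O(K),\qquad y\in\R,
\]
with a universal implied constant.

Put $T_y=\min\{T,1/|y|\}$. On $(0,T_y)$, dropping the term $ty$ costs at most $K$. If $T_y<T$, we integrate by parts on $(T_y,T)$. There $|\phi|$ is decreasing and $\theta$ has total variation at most $\pi$, so this part of the integral is at most $C|\phi(T_y)|/|y|\leq CK$ in absolute value. Next, $|\theta|=\frac\pi2(\nu-2\kappa)$ implies $|\cos\theta-\sin\pi\kappa|\leq\frac\pi2|\nu-1|$. Using \eqref{eq:tv} again, we arrive at
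\[
\pi f(b+y)=\int_0^{T_y}|\phi|\sin\pi\kappa+O(K).
\]
On $(0,T)$ we have $0\leq\kappa\leq\nu/2\leq1$. So the last integrand is nonnegative, and the integral is largest for $y=0$. Moreover, $\sin\pi\kappa\geq2\min\{\kappa,1-\kappa\}$ gives
\[
\kappa-|\nu-1|\leq\sin\pi\kappa\leq\pi\kappa .
\]
By \eqref{eq:tv}, it follows that $I-CK\leq\pi M(S)\leq\pi I+CK$, as required.

\emph{Case $\sum\gamma_j\leq2$.} Add to $S$ an independent summand $\varepsilon Y$, where $\varepsilon>0$ and $Y\sim\Gamma(3)$, and denote the resulting quantities by $M_\varepsilon$, $K_\varepsilon$, $I_\varepsilon$. Then $K_\varepsilon\leq K$ and $M_\varepsilon\leq M(S)\leq\liminf_{\varepsilon\to0}M_\varepsilon$. Fatou's lemma gives $I\leq\liminf_{\varepsilon\to0}I_\varepsilon$. With $\chi(t)=(1+\varepsilon^2t^2)^{-3/2}$, the new summand multiplies $|\phi|$ by $\chi$ and adds $-t\chi'/\chi$ to $\nu_+$. Thus
\[
I_\varepsilon\leq I+\int_0^\infty t|\phi|\,|\chi'|\leq I+K .
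\]
Both inequalities now follow from the first case by letting $\varepsilon\to0$.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{Ball}
Ball, K., Cube slicing in $\R^n$. \emph{Proc. Amer. Math. Soc.} 97 (1986), 465--473.

\bibitem{BNT}
Ball, K., Nayar, P., Tkocz, T., A reverse entropy power inequality for log-concave random vectors. \emph{Studia Math.} 235 (2016), 17--30.

\bibitem{BNZ}
Bartczak, M., Nayar, P., Zwara, S., Sharp variance-entropy comparison for nonnegative Gaussian quadratic forms. \emph{IEEE Trans. Inform. Theory} 67 (2021), 7740--7751.

\bibitem{BCh}
Bobkov, S. G., Chistyakov, G. P., On concentration functions of random variables. \emph{J. Theoret. Probab.} 28 (2015), 976--988.

\bibitem{BCh2}
Bobkov, S. G., Chistyakov, G. P., Entropy power inequality for the R\'enyi entropy. \emph{IEEE Trans. Inform. Theory} 61 (2015), 708--714.

\bibitem{BM}
Bobkov, S. G., Madiman, M., The entropy per coordinate of a random vector is highly constrained under convexity conditions. \emph{IEEE Trans. Inform. Theory} 57 (2011), 4940--4954.

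\bibitem{BNU}
Bobkov, S. G., Naumov, A. A., Ulyanov, V. V., Two-sided inequalities for the density function's maximum of weighted sum of chi-square variables. Springer Proc. Math. Stat. 371 (2021), 178--189.

\bibitem{CST}
Chasapis, G., Singh, S., Tkocz, T., Entropies of sums of independent gamma random variables, arXiv:2201.08284 (2022).

\bibitem{Dar}
Darling, D. A., The influence of the maximum term in the addition of independent random variables. \emph{Trans. Amer. Math. Soc.} 73 (1952), 95--107.

\bibitem{DJ}
Dharmadhikari, S., Joag-Dev, K., Unimodality, convexity, and applications. \emph{Academic Press, Boston}, 1988.

\bibitem{ENT}
Eskenazis, A., Nayar, P., Tkocz, T., Gaussian mixtures: entropy and geometric inequalities. \emph{Ann. Probab.} 46 (2018), 2908--2945.

\bibitem{Ess}
Esseen, C.-G., On the concentration function of a sum of independent random variables. \emph{Z. Wahrsch. Verw. Gebiete} 9 (1968), 290--308.

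\bibitem{GS}
Grzywny, T., Szczypkowski, K., L\'evy processes: concentration function and heat kernel bounds. \emph{Bernoulli} 26 (2020), 3191--3223.

\bibitem{JP}
Jain, N. C., Pruitt, W. E., Lower tail probability estimates for subordinators and nondecreasing random walks. \emph{Ann. Probab.} 15 (1987), 75--101.

\bibitem{Ky}
Ky, V. K., A proof of the Eskenazis--Nayar--Tkocz conjecture on entropy maximization for cube projections, preprint (2026), arXiv:2611.18798.

\bibitem{Luo}
Luo, C., Near-Gaussian counterexamples to the Ball--Nayar--Tkocz entropy concavity conjecture, preprint (2026), arXiv:2609.11418.

\bibitem{MMX}
Madiman, M., Melbourne, J., Xu, P., Forward and reverse entropy power inequalities in convex geometry. \emph{Convexity and Concentration}, 427--485, Springer, 2017.

\bibitem{Mo}
Moriguti, S., A lower bound for a probability moment of any absolutely continuous distribution with finite variance. \emph{Ann. Math. Statistics} 23 (1952), 286--289.

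\bibitem{Pang}
Pang, Entropy maximization for cube projections, preprint (2026), arXiv:2611.13533.

\bibitem{WM}
Wang, L., Madiman, M., Beyond the entropy power inequality, via rearrangements. \emph{IEEE Trans. Inform. Theory} 60 (2014), 5116--5137.

\end{thebibliography}
\end{document}
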